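\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{{\mathbb{R}^n}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ellqp}{{\ell_{q(\cdot)}(L_{p(\cdot)})}}
\newcommand{\p}{{p(\cdot)}}
\newcommand{\q}{{q(\cdot)}}
\newcommand{\PP}{\mathcal{P}(\Rn)}

\title{A short proof of the norm property for the spaces of variable integrability and summability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By results of Almeida and H\"ast\"o \cite{AH} and of Kempka and Vyb\'\i ral \cite{KV},
the expression $\|\cdot|\ellqp\|$ with $p,q\ge1$ is a norm in three cases: $q$ is constant, $q\le p$, or $1/p+1/q\le1$.
We prove all three by one short argument, which needs no separate treatment of infinite exponents.
It writes each term of the modular as the infimum of a linear function over a set which is visibly convex.
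The three cases turn out to belong to a one-parameter family of sufficient conditions.
We also give a short counterexample to the triangle inequality with $p=1$ and $1\le q\le 2$.
\end{abstract}

{\bf Subj. Class.}: Primary 46E35

\section{Introduction}

The spaces $\ellqp$ were introduced by Almeida and H\"ast\"o \cite{AH} in order to define Besov spaces in which all indices vary.
They are built on the variable Lebesgue spaces, for which we refer to \cite{KR} and to the monograph \cite{DHHR}.
We begin with the definitions, in the form used in \cite{AH,KV}.

Let $\PP$ be the set of measurable functions $p:\Rn\to(0,\infty]$ with positive essential infimum.
Throughout, $1/\infty=0$, $\inf\emptyset=\infty$, and $t^0=1$ for every $t\ge0$, including $t=0$.
For $t\ge 0$ put $\varphi_p(t)=t^p$ if $p<\infty$, and let $\varphi_\infty(t)$ be $0$ for $t\le1$ and $\infty$ for $t>1$.
With these conventions,
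\begin{equation}\label{eq:inverse}
\varphi_p(t)\le v\quad\Longleftrightarrow\quad t\le v^{1/p}
\qquad\text{for all } t,v\in[0,\infty),\ p\in(0,\infty].
\end{equation}
Indeed, for $p=\infty$ both sides say that $t\le 1$.

Given $p,q\in\PP$ and a real or complex valued measurable function $h$ on $\Rn$, we set
$$
\varrho_\p(h)=\int_\Rn\varphi_{p(x)}(|h(x)|)\,dx,\qquad
m(h)=\inf\left\{\lambda>0:\varrho_\p\left(\frac{h}{\lambda^{1/\q}}\right)\le1\right\}.
$$
For a sequence $f=(f_\nu)_{\nu\in\N_0}$ of such functions we set
$$
\varrho_\ellqp(f)=\sum_{\nu=0}^\infty m(f_\nu),\qquad
\|f|\ellqp\|=\inf\{\mu>0:\varrho_\ellqp(f/\mu)\le1\}.
$$
The space $\ellqp$ consists of the sequences for which the last quantity is finite.
Functions which agree almost everywhere are identified.

\section{Which exponents give a norm?}

The expression $\|\cdot|\ellqp\|$ is known to be a norm if one of the following conditions holds almost everywhere on $\Rn$:
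\begin{enumerate}
\item[(a)] $p(x)\ge1$, and $q\in[1,\infty]$ is constant;
\item[(b)] $1\le q(x)\le p(x)\le\infty$;
\item[(c)] $1/p(x)+1/q(x)\le1$.
\end{enumerate}
This is Theorem 1 of Kempka and Vyb\'\i ral \cite{KV}; the cases (a) and (c) go back to \cite[Theorem 3.6]{AH}.
The same list is quoted in the later papers \cite{AC,RG}.
Theorem 2 of \cite{KV} shows that $p,q\ge1$ alone is not enough, which answered a question from \cite{AH}.

The proof in \cite{KV} sets (a) aside, since the space is then an iterated one.
For (b) and (c) it splits $\Rn$ according to whether $p(x)$ is finite.
It then uses three forms of H\"older's inequality and one integral computation for each case.
A shorter argument for (b), due to the referee of \cite{KV}, expresses $m$ through the norm of $L_{\p/\q}$.
It is recorded in \cite[Remark 1]{KV}, where the authors report that they found no counterpart for (c).

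In Theorem \ref{thm1} we obtain (a), (b) and (c) at once, without the splitting and without the computations.
Theorem \ref{thm2} recovers the negative result. Neither proof uses a result about variable exponent spaces.

\subsection{Positive results}

Our only tool is the concavity of the weighted geometric mean: if $a,b\ge0$ and $a+b\le1$, then
\begin{equation}\label{eq:concave}
(u,\lambda)\mapsto u^a\lambda^b\quad\text{is concave on }[0,\infty)\times(0,\infty).
\end{equation}
Indeed, this function is continuous, and the arithmetic-geometric mean inequality
$(u/u_0)^a(\lambda/\lambda_0)^b\le a\,u/u_0+b\,\lambda/\lambda_0+(1-a-b)$
says that it lies below its tangent plane at every point with $u_0,\lambda_0>0$.

\begin{thm}\label{thm1}
Let $p,q\in\PP$, and suppose that for some constant $\theta\in[0,1]$
\begin{equation}\label{eq:theta}
\frac{\theta}{p(x)}\le\frac1{q(x)}\le1-\frac{1-\theta}{p(x)}\qquad\text{for almost every }x\in\Rn.
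\end{equation}
Then $\varrho_\ellqp$ is convex and $\|\cdot|\ellqp\|$ is a norm.
In particular, this is so in each of the cases {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{thm}

\begin{proof}
Condition \eqref{eq:theta} is (b) for $\theta=1$ and (c) for $\theta=0$. In case (a) it holds with $\theta=1/q$, because $1/p(x)\le 1$.

Put $a(x)=1/p(x)$ and $b(x)=1/q(x)-\theta/p(x)$. By \eqref{eq:theta}, we have $a,b\ge0$ and $a+b\le1$ almost everywhere.

Let $h$ be measurable and $\lambda>0$. The inequality $\varrho_\p(h/\lambda^{1/\q})\le1$ holds if and only if
its integrand is majorized almost everywhere by a measurable function $v:\Rn\to[0,\infty)$ with $\int v\le1$.
By \eqref{eq:inverse}, the majorization means that $|h|\le v^{1/\p}\lambda^{1/\q}$ almost everywhere.
In terms of $u=\lambda^\theta v$, the two requirements on $v$ read
\begin{equation}\label{eq:C}
|h(x)|\le u(x)^{a(x)}\lambda^{b(x)}\ \text{ a.e.}\qquad\text{and}\qquad\int_\Rn u(x)\,dx\le\lambda^\theta.
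\end{equation}
Let $C$ be the set of all triples $(h,u,\lambda)$ which satisfy \eqref{eq:C}, where $u:\Rn\to[0,\infty)$ is measurable and $\lambda>0$.
We have shown that
$$
m(h)=\inf\{\lambda:(h,u,\lambda)\in C\text{ for some }u\}.
$$

In \eqref{eq:C}, both left-hand sides are convex functions of $(h,u,\lambda)$, and both right-hand sides are concave by \eqref{eq:concave}.
Hence $C$ is convex. So for $(h_0,u_0,\lambda_0),(h_1,u_1,\lambda_1)\in C$ and $0<s<1$ we have
$m((1-s)h_0+sh_1)\le(1-s)\lambda_0+s\lambda_1$.
Taking infima shows that $m$ is convex, and summing over $\nu$ shows that $\varrho_\ellqp$ is convex.

The set $\{f:\varrho_\ellqp(f)\le1\}$ is therefore convex. It contains $0$ and is invariant under scalars of modulus one.
Thus its Minkowski functional $\|\cdot|\ellqp\|$ is absolutely homogeneous and satisfies the triangle inequality.

Finally, let $\|f|\ellqp\|=0$ and fix $\nu$. For arbitrarily small $\mu>0$ there is a triple $(f_\nu/\mu,u,\lambda)\in C$ with $\lambda\le2$.
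Then $|f_\nu|/\mu\le\max(u,2)$ almost everywhere and $\int u\le2$, so $\int_Q|f_\nu|\le4\mu$ for every unit cube $Q$.
Hence $f_\nu=0$.
\end{proof}

\begin{rem}
\begin{enumerate}
\item[(i)] Several ingredients are borrowed. The parameters $\lambda$ are averaged linearly already in \cite{AH,KV}.
The two three-factor H\"older inequalities of \cite{KV} amount to \eqref{eq:concave} with our exponents for $\theta=1$ and $\theta=0$,
and the convexity of the modular under (a), (b) or (c) is noted in \cite[Remark 1(iii)]{KV}.
Describing a unit ball by concave pointwise majorants is the idea behind the constructions of Calder\'on \cite{Cal} and Lozanovskii \cite{Loz}.
Minimizing over auxiliary variables is a standard way to prove convexity, see \cite[Section 3.2.5]{BV}.
What we add is the description \eqref{eq:C} with its free parameter $\theta$.
\item[(ii)] Condition \eqref{eq:theta} covers more than (a), (b) and (c).
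For $p=2$ and $\theta=1/2$ it admits every measurable $q$ with $4/3\le q(x)\le4$.
None of the three conditions holds for such a $q$ if both $\{q<2\}$ and $\{q>2\}$ have positive measure.
\end{enumerate}
\end{rem}

\subsection{Counterexample}

As in \cite[Theorem 2]{KV}, we take $p=1$ and interchange two entries supported on disjoint cubes.
The example given there has $q=\infty$ on one cube, and a remark states that a large finite value also works.
With entries of different heights the value $2$ is enough.

\begin{thm}\label{thm2}
There is an exponent $q\in\PP$ with values in $\{1,2\}$ such that, with $p(x)=1$ for all $x\in\Rn$,
the triangle inequality fails for $\|\cdot|\ellqp\|$.
\end{thm}

\begin{proof}
For $p=1$, every $q\in\PP$ and every measurable $h$ we have
\begin{equation}\label{eq:double}
\|(h,h,0,\dots)|\ellqp\|\ge\int_\Rn2^{1/q(x)}|h(x)|\,dx.
\end{equation}
Indeed, $2m(h/\mu)\le1$ implies $\int\lambda^{-1/q(x)}|h(x)|\,dx\le\mu$ for all $\lambda>1/2$,
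and we let $\lambda\downarrow1/2$ by monotone convergence.

Take disjoint unit cubes $Q_0$ and $Q_1$, with $q=2$ on $Q_1$ and $q=1$ elsewhere.
The functions $h_0=\frac34\chi_{Q_0}$ and $h_1=\frac12\chi_{Q_1}$ satisfy $m(h_0)=\frac34$ and $m(h_1)=\frac14$.
So for $f=(h_0,h_1,0,\dots)$ and $g=(h_1,h_0,0,\dots)$ we have $\|f|\ellqp\|\le1$ and $\|g|\ellqp\|\le1$, whereas \eqref{eq:double} gives
\[
\|f+g|\ellqp\|\ge\frac32+\frac{\sqrt2}{2}>2.\qedhere
\]
\end{proof}

\begin{rem}
It is essential in Theorem \ref{thm1} that $\theta$ does not depend on $x$.
The function $\theta(x)=1/q(x)$ satisfies \eqref{eq:theta} whenever $p,q\ge1$, and so also in the example above.
\end{rem}

\begin{rem}
For $p=1$ the same construction works for every $q\ge1$ which is not constant almost everywhere.
Choose $r\in(1,\infty)$ and sets $E_0,E_1$ of finite positive measure with $q\le r$ on $E_0$ and $q>r$ on $E_1$.
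Put $w_i=\chi_{E_i}/|E_i|$ and, for $|t|\le1/2$,
$$
h_0=\Bigl(\frac{1+t}2\Bigr)^{1/\q}w_0,\qquad h_1=\Bigl(\frac{1-t}2\Bigr)^{1/\q}w_1.
$$
Then $m(h_0)+m(h_1)\le\frac{1+t}2+\frac{1-t}2=1$. With $f$ and $g$ formed as before, \eqref{eq:double} yields
$$
\|f+g|\ellqp\|\ge\psi(t):=\int_\Rn\Bigl((1+t)^{1/q(x)}w_0(x)+(1-t)^{1/q(x)}w_1(x)\Bigr)dx.
$$
The $t$-derivative of the integrand is dominated by $2(w_0+w_1)$, so $\psi'(0)=\int w_0/q-\int w_1/q>0$.
As $\psi(0)=2$, the triangle inequality fails for small $t>0$.
Thus, for $p=1$ and $q\ge1$, condition \eqref{eq:theta} is necessary as well as sufficient.
We do not claim this for other $p$.
\end{rem}

\end{document}
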